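\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled,vlined]{algorithm2e}
\DontPrintSemicolon
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Sweep}{\textnormal{\textsc{Sweep}}}
\newcommand{\Serve}{\textnormal{\textsc{Serve}}}
\newcommand{\Dive}{\textnormal{\textsc{Dive}}}
\newcommand{\Layer}{\textnormal{\textsc{Layer}}}
\DeclareMathOperator{\dist}{dist}

\title{Treasure Hunt in Graphs Has\\Sublogarithmic but Unbounded Overhead}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the treasure hunt problem, an agent walks through an unknown unweighted graph until it reaches a target at an unknown distance $d$ from its start. Its cost is compared with $e(d)$, the number of edges with an endpoint at distance less than $d$. The best known deterministic algorithm, due to Bouchard, Dieudonn\'e, Labourel, and Pelc, makes $O(e(d)\log d)$ moves, and it was open whether $O(e(d))$ moves suffice. We show that the logarithmic factor can be reduced but not removed. Our algorithm makes $O(e(d)\log d/\log\log d)$ moves on every graph. It determines the search radius in a growing base $b$ and tours the known ball at its true size, so that only the steps beyond this ball pay for the large base. On trees, the bound improves to $O(e(d)(\log\log d)^2)$. Conversely, every deterministic algorithm needs $\Omega(e(d)\,\alpha(d))$ moves on some trees of maximum degree three, where $\alpha$ is the inverse Ackermann function.
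\end{abstract}

\section{Introduction}\label{sec:intro}

Treasure hunt is breadth-first search for an agent that has to walk. The agent starts at a vertex $s$ of an unknown graph and pays one unit for each edge traversal. A treasure lies at an unknown distance $d$ from $s$ and is recognized on arrival. In the worst case, the agent has to inspect essentially all $e(d)$ edges with an endpoint at distance less than $d$. We call the ratio of its cost to $e(d)$ the \emph{overhead}. The question of how small the overhead can be goes back to Awerbuch, Betke, Rivest, and Singh~\cite{abrs}.

The difficulty is that $e(d+1)$ can be arbitrarily larger than $e(d)$. An agent that advances one layer at a time never overshoots, but it walks through the known part of the graph once per layer. An agent that advances many layers at once saves this travel, but it may get lost just behind the treasure. Duncan, Kobourov, and Kumar~\cite{dkk} obtain cost $O(e(\lceil(1+\varepsilon)d\rceil))$ for every fixed $\varepsilon>0$, which gives no bound in terms of $e(d)$. Awerbuch et al., who considered an agent with limited fuel, conjectured that a cost nearly linear in $e(d)$ is impossible.

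Bouchard, Dieudonn\'e, Labourel, and Pelc~\cite{bdlp} refuted this conjecture with an algorithm of cost $O(e(d)\log d)$. Their agent tries to enlarge the known ball under a budget and halves its step when the budget runs out. Each of these binary decisions requires a tour of the ball. They left open whether the factor $\log d$ can be removed.

\subsection{Results and techniques}

We answer this question in the negative, and we also show that $\log d$ is not the optimal overhead. Table~\ref{tab:results} lists the bounds. We do not determine the exact growth rate.

\begin{table}[tb]
\caption{Overhead of deterministic treasure hunt. The previous bounds were $O(\log d)$ and $\Omega(1)$~\cite{bdlp}.}\label{tab:results}
\centering\small
\begin{tabular}{lll}
\toprule
Setting & Upper bound & Lower bound\\
\midrule
General graphs & $O(\log d/\log\log d)$ \ [Thm.~\ref{thm:main}] & $\Omega(\alpha(d))$ \ [Thm.~\ref{thm:lower}]\\[2pt]
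Trees & $O((\log\log d)^2)$ \ [Thm.~\ref{thm:trees}] & $\Omega(\alpha(d))$ \ [Thm.~\ref{thm:lower}]\\
\bottomrule
\end{tabular}
\end{table}

The algorithm carries over the idea behind Klimm's sublogarithmic algorithm for online graph exploration~\cite{klimm}. He separates two kinds of cost in a hierarchy with base $b$. Tours of visited territory are paid at their true length once per level, and only crossings between clusters lose a factor $b$. The ratio is then a sum $O(b+\log_b n)$, and $b$ may grow.

In our setting, the levels are the base-$b$ digits of the radius at which the size of the ball doubles. Trying the $b$ values of a digit one after another would take $b$ tours. We try all of them in a single tour, which starts with the largest radius and lowers it whenever a budget is exhausted. The steps beyond the known ball then lose a factor $b^2$, and we compensate by giving them only a $1/b^2$ share of the budget. Such a small budget can report a wrong digit. However, every wrong report adds a $1/b^2$ share of edges to the known ball, so there are at most $b^2$ of them before the ball doubles. The overhead is $O(b^2+\log_b d)$ up to lower-order terms.

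On trees, distances are known exactly as soon as a vertex is reached. We use this to work with blocks of about $e(d)/\log d$ edges, which share one binary search for the radius. Only $O(\log d)$ blocks matter, and the overhead is polylogarithmic in their number.

The lower bound is a separate argument. The adversary offers many long branches. An agent that switches between them often pays for the travel. If it stays in one branch for long, the adversary makes the treasure shallower than the work just done there. Either way the overhead rises by a constant, and we nest this choice to any depth. Every decision narrows the range of possible treasure depths, so later branches must be shorter and more numerous. This is the source of the Ackermann function.

\subsection{Related work}

Balig\'acs~\cite{baligacs} also obtained the ratio $O(\log n/\log\log n)$ for online graph exploration. Balig\'acs, Coester, and Zbysi\'nski~\cite{bcz} have since found a constant-competitive algorithm. By Theorem~\ref{thm:lower}, their result has no counterpart for treasure hunt. The algorithm of Bouchard et al.\ extends to agents with a fuel tank or a rope~\cite{bdlp}. We consider only agents that move freely.

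Our phases and budgeted tours follow Bouchard et al. The subroutine $\Serve$ is a simplified form of the bounded depth-first exploration of Duncan et al.~\cite{dkk}. Helmert et al.~\cite{ibex} combine budgets with a binary search for a threshold in heuristic search.

Treasure hunt on trees is close to the problem of selecting from a heap by walking in it, which was introduced by Karp, Saks, and Wigderson~\cite{ksw}. Our blocks are in the spirit of Frederickson's clans for heap selection~\cite{frederickson}. Borst et al.~\cite{borst} prove a superlinear lower bound for the walking version, which relies on bounded memory and arbitrary keys. In our lower bound, memory is unlimited and the key of a vertex is its depth.

\section{Model and preliminaries}\label{sec:model}

We use the model of~\cite{bdlp}. The graph $G$ is simple, connected, and undirected. It may be infinite, but all degrees are finite. Vertices have distinct labels, and the edges at each vertex have distinct port numbers. On arrival at a vertex, the agent learns its label, its degree, and the port of entry. It then chooses a port by which to leave. Memory and computation are free. The \emph{cost} is the number of moves until the agent first reaches the treasure.

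Let $\dist(v)$ be the distance from $s$ to $v$. Let $E(f)$ be the set of edges with an endpoint $v$ such that $\dist(v)<f$, and put $e(f)=|E(f)|$ and $V_f=\{v:\dist(v)=f\}$. Both endpoints of an edge outside $E(f)$ have distance at least $f$. Also $e(f)\ge f$ for $f\le d$. We state upper bounds for $d\ge16$. For smaller $d$, the proofs give $O(e(d))$.

A radius $f$ is \emph{complete} if the agent has traversed every edge of $E(f)$. It has then visited all vertices at distance at most $f$, and it knows their distances and a breadth-first tree on them. In particular, every complete radius is less than $d$ as long as the treasure has not been found. A \emph{tour} of a tree is a closed depth-first walk that uses each edge twice. The \emph{ball tour} is a tour of this breadth-first tree from $s$. It costs at most $2e(f)$.

For a complete radius $f$, the procedure $\Layer(f)$ follows the ball tour and crosses each edge of $E(f+1)\setminus E(f)$ once in each direction on the way. It makes $f+1$ complete at cost at most $2e(f+1)$.

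Let $F_0(x)=x+1$, and let $F_{k+1}(x)$ be the result of applying $F_k$ to $x$ exactly $x+1$ times. We use $\alpha(d)=\min\{k:F_k(k)\ge d\}$ as the inverse Ackermann function.

\section{The algorithm}\label{sec:algorithm}

The main procedure (Algorithm~\ref{alg:main}) maintains a complete radius $f$ and works in phases. A phase starts with $B=e(f)$. It ends as soon as an update of $f$ gives $e(f)>2B$, and the next phase then begins. The first loop of a phase finds a radius $U$ with $e(U)>2B$. The second loop narrows the interval $[f,U]$, and the third crosses what remains layer by layer.

\begin{algorithm}[tb]
\small
\caption{Treasure hunt}\label{alg:main}
$\Layer(0)$, $f\gets1$\;
\ForEach{phase, left as soon as $e(f)>2B$}{
  $B\gets e(f)$\;
  \lWhile{$\Sweep(f,f^2,1,B)=1$}{$f\gets f+f^2$}
  $U\gets f+5f^2$, \ $b\gets\max\{100,\lceil(\ln f)^{1/3}\rceil\}$\;
  \While{$U-f>b$}{
    $r\gets\lceil(U-f)/b\rceil$\;
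    $f\gets f+r\cdot\Sweep(f,r,b,B/b^2)$\tcp*{guess a digit}
    \eIf(\tcp*[f]{check it}){$\Sweep(f,5r,1,B)=1$}{$f\gets f+5r$}{$U\gets f+25r$}
  }
  \lWhile{true}{$\Layer(f)$, $f\gets f+1$}
}
\end{algorithm}

$\Sweep(f,r,k,\mu)$ (Algorithm~\ref{alg:sweep}) makes one ball tour and tries to advance by $k$ steps of length $r$. Its work is divided into \emph{sessions}, one for each radius $jr$ that it tries. A session records the set $H$ of edges outside $E(f)$ that it has traversed. It starts with $H=\emptyset$ and ignores everything that earlier sessions learned outside $E(f)$. A vertex is \emph{open} if it has an edge outside $E(f)\cup H$. It is \emph{new} if its distance exceeds $f$ and it has no edge in $H$.

\begin{algorithm}[tb]
\small
\caption{$\Sweep(f,r,k,\mu)$}\label{alg:sweep}
$j\gets k$, start a session\;
\ForEach{$v\in V_f$, on its first occurrence in the ball tour}{
  \While{$j>0$}{
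    run $\Serve(v,jr)$, and abort it as soon as $|H|>\mu$\;
    \lIf{it was not aborted}{leave the while loop}
    retrace the moves back to $v$, set $j\gets j-1$, and start a new session\;
  }
}
finish the ball tour and \Return{$j$}\;
\end{algorithm}

$\Serve(v,x)$ (Algorithm~\ref{alg:serve}) explores up to distance $x$ from $v$ by depth-first searches of depth $2r$. When it calls $\Dive(z,2r)$, the recursive calls form a tree rooted at $z$. For each vertex at depth $r$ in this tree that has a descendant at depth $2r$, the session records the subtree of that vertex as a \emph{piece}.

\begin{algorithm}[tb]
\small
\caption{$\Serve(v,x)$ and its subroutine $\Dive$}\label{alg:serve}
\SetKwProg{Proc}{procedure}{}{}
$\Dive(v,2r)$\;
\While{some open $u\notin V_f$ is joined to $v$ by a path in $H$ of length less than $x$}{
  walk to $u$ along this path\;
  tour the piece containing $u$, calling $\Dive(z,2r)$ at each of its vertices $z$\;
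  walk back to $v$\;
}
\BlankLine
\Proc{$\Dive(z,i)$}{
  \While{$i>0$ and $z$ is open}{
    cross an edge $\{z,y\}\notin E(f)\cup H$ and add it to $H$\;
    \lIf{$y$ was new}{$\Dive(y,i-1)$}
    cross back to $z$\;
  }
}
\end{algorithm}

\section{Analysis of the algorithm}\label{sec:analysis}

A dive leaves a new vertex open only at its full depth, and such a vertex lies in a piece. Pieces are large enough to pay for the walk to them and small enough to limit the overshoot. The next lemma records these facts. Its proof is in Appendix~\ref{app:structure}.

\begin{lemma}[Invariants]\label{lem:session}
Consider a session with radius $x$.
\begin{enumerate}
\item[(a)] The pieces are disjoint subtrees of $H$, each with at least $r$ edges and diameter at most $2r$. Every vertex $u$ chosen by $\Serve$ lies in a piece that has not been toured before.
\item[(b)] At all times, $H\subseteq E(f+x+4r)\setminus E(f)$.
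\item[(c)] Suppose that $\Serve(v,x)$ ends without being aborted. If $\dist(u)<f+x$ and some shortest path from $s$ to $u$ contains $v$, then $u$ is not open.
\end{enumerate}
\end{lemma}

\begin{corollary}\label{cor:sweep}
If $\Sweep(f,r,k,\mu)$ returns $j$, then $f+jr$ is complete. If moreover $j<k$, then $e(f+(j+5)r)>e(f)+\mu$.
\end{corollary}
\begin{proof}
If $j>0$, every vertex of $V_f$ was served to the end with a radius of at least $jr$. Lemma~\ref{lem:session}(c) gives the first claim, which is trivial for $j=0$. If $j<k$, the session with radius $(j+1)r$ collected more than $\mu$ edges. Lemma~\ref{lem:session}(b) gives the second claim.
\end{proof}

\subsection{Accounting of costs}

The number $k$ of radii tried does not multiply the size of the known ball.

\begin{lemma}\label{lem:cost}
$\Sweep(f,r,k,\mu)$ costs at most $2e(f)+12k^2(\mu+1)$.
\end{lemma}
\begin{proof}
The first term pays for the ball tour. Consider a session with radius $x\le kr$. Its dives cost at most $2|H|$. By Lemma~\ref{lem:session}(a), the tours of pieces cost at most $2|H|$, and there are at most $|H|/r$ of them. The walks to and from pieces therefore cost at most $2x|H|/r\le2k|H|$. Retracing after an abort at most doubles the total, which gives $(8+4k)|H|\le12k(\mu+1)$. At most $k$ sessions have a positive radius.
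\end{proof}

\begin{theorem}\label{thm:main}
On every graph, Algorithm~\ref{alg:main} finds the treasure at cost $O(e(d)\log d/\log\log d)$.
\end{theorem}
\begin{proof}
By Corollary~\ref{cor:sweep}, $f$ is always complete, so $f<d$ at the start of every call. Fix a phase. Each of its calls starts with $B\le e(f)\le2B$. Since $f\le e(f)\le 2B$, we have $b^2=O(B)$. Lemma~\ref{lem:cost} now shows that every sweep of the phase costs $O(B)$. We count the calls in the three loops.

The first loop replaces $f$ by $f+f^2$, so it makes $O(\log\log d)$ sweeps. Suppose that it exits with radius $f_0$. By Corollary~\ref{cor:sweep}, both assignments to $U$ ensure
\[
e(U)>e(f)+B\ge2B.
\]
Hence the phase ends at the latest when $f\ge U$.

Consider an iteration of the second loop that starts with radius $f$ and does not end the phase. Its first sweep returns some $j<b$, since $f+br\ge U$. If the check returns $1$, the new radius is $f+(j+5)r$. By Corollary~\ref{cor:sweep} applied to the first sweep, the ball has then gained more than $B/b^2$ edges. This happens at most $b^2$ times in the phase. If the check returns $0$, the interval has the new length
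\[
25r\le\frac{50}{b}\,(U-f),
\]
where we used $U-f>b$. The length starts at $5f_0^2$ and never increases. Since $b\ge100$ implies $\ln(b/50)\ge\frac17\ln b$, this case occurs $O(1+\log_bf_0)$ times.

The third loop makes at most $b$ calls. Each costs at most $4B$, except the last. The last call costs at most twice the value of $B$ in the next phase, or at most $2e(d)$ if there is no next phase.

Apart from that call, the phase costs
\[
O\bigl(B\,(b^2+\log_bf_0+\log\log d)\bigr).
\]
The choice of $b$ and $f_0<d$ give $b^2=O((\log d)^{2/3})$ and $\log_bf_0=O(\log d/\log\log d)$. Finally, $B$ at least doubles from phase to phase and never exceeds $e(d)$, so its values sum to at most $2e(d)$.
\end{proof}

\subsection{Trees}

In a tree, depth-first search can stop exactly at a prescribed depth. A small block of the known tree can therefore search for its own radius without a ball tour. Doing so to full precision would cost a factor $\log d$ in every block. We let all blocks choose among a common set of candidate radii instead, and each block adds just one candidate. The blocks are processed in an order that balances depth against walking distance. Appendix~\ref{app:trees} describes this replacement for the second loop of Algorithm~\ref{alg:main} and proves the following bound.

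\begin{theorem}\label{thm:trees}
There is a deterministic algorithm that finds the treasure in every tree at cost $O(e(d)(\log\log d)^2)$.
\end{theorem}

\section{Linear cost is impossible}\label{sec:lower}

We first describe a game on a rooted tree with real edge lengths and convert it into an unweighted instance afterwards. Fix an integer $K\ge1$ and put
\[
A=K+10,\qquad C=K+13,\qquad q=C^3,\qquad\lambda_t=q^{-t}.
\]

\subsection{The adversary}

A \emph{star} consists of a centre and \emph{legs}, which are downward paths of a common length. Its \emph{weight} is the total length of its legs. Each star has a \emph{level} in $\{0,\dots,K\}$, which its legs share. A leg of level $h\ge1$ has a \emph{chain}, an initially empty list of stars of level $h-1$. Some of these may be marked as \emph{discarded}. The \emph{mass} of a leg of length $\lambda$ is $2\lambda$ plus the masses of the undiscarded stars in its chain. The mass of a star is the sum of the masses of its legs.

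A leg is \emph{active} when it is created. An active leg either has a \emph{tip}, which is a leaf of the tree, or the last star of its chain is unfinished. Its first tip is its own lower end. The tips of active legs are the \emph{live} leaves. An active leg \emph{owns} its tip and, recursively, all leaves owned by the active legs of its unfinished star. When a leg is deactivated, so are, recursively, all legs of the stars in its chain.

The game starts with one star of level $K$, centred at the root, with $q$ legs of length $1$. The adversary keeps a number $a$, whose value after turn $t$ is $a_t$, with $a_0=1$. In turn $t=1,2,\dots$, the agent picks a live leaf. A \emph{visit} to a leg is a maximal run of consecutive turns in which the picked leaf is owned by that leg. The adversary sets $a\gets a_{t-1}+(K+1)\lambda_t$ and applies (R1), which may trigger the other two rules.

\begin{enumerate}
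\item[(R1)] Let the picked leaf be the tip of a leg $\ell$ of level $h$ and length $\lambda$. If $h=0$, \emph{close} $\ell$. Otherwise extend the leaf by a path, called a \emph{handle}, down to depth $a_{t-1}+K\lambda_t$. Attach there a star of level $h-1$ and weight $\lambda/C$ with legs of length $\lambda_t$, and append it to the chain of $\ell$.
\item[(R2)] Closing a leg deactivates it. If its star is left with a single active leg, the star is \emph{finished}. In that case choose a live leaf $z$ owned by the remaining leg and deactivate that leg. If the star is the initial one, the game ends with the treasure at $z$. Otherwise $z$ becomes the tip of the leg whose chain contains the star, and (R3) is applied to that leg.
\item[(R3)] Let the leg have level $h$ and length $\lambda$, and let its current visit have begun in turn $t_0$. If the stars appended to its chain during this visit have total mass at least $4\lambda$, discard them, \emph{reset} $a\gets a_{t_0-1}+(K-h)\lambda_{t_0}$, and close the leg. Otherwise, close the leg if its chain has total mass at least $A\lambda$.
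\end{enumerate}

In (R1) we have $\lambda=\lambda_{t'}$ for some $t'<t$, so the new star has $q^{t-t'}/C$ legs. Thus every star has at least $C^2$ legs. The unfinished star of an active leg has at least two active legs, so every active leg owns a live leaf. The next lemma shows that handles point downwards and that mass bounds the part of the tree that counts towards $e(d)$. It is proved in Appendix~\ref{app:structure}.

\begin{lemma}[Invariants]\label{lem:game}
The following hold in every play.
\begin{enumerate}
\item[(a)] A leg of length $\lambda$ has mass at most $C\lambda$. Its chain has at most $C^2$ stars, each of mass at most $\lambda$.
\item[(b)] After turn $t$, every live leaf has depth at most $a_t$, and $a_t\le2$.
\item[(c)] At the end of the game, the part of the tree that is shallower than the treasure has length at most the mass of the initial star.
\end{enumerate}
\end{lemma}

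The adversary's answers depend only on the sequence of picked leaves. A standard argument on decreasing sequences, given in Appendix~\ref{app:length}, bounds the length of every play.

\begin{lemma}\label{lem:length}
The game ends within $T=F_{2K+5}(q)$ turns.
\end{lemma}

\subsection{The cost of the agent}

The \emph{charge} of a closed leg of length $\lambda$ is $\lambda$ times its number of visits, plus the charges of all stars in its chain, discarded or not. All these stars are finished. The charge of a finished star is the sum of the charges of its closed legs.

\begin{lemma}\label{lem:charge}
The ratio of charge to mass is at least $(h+10)/20$ for a closed leg of level $h$, and at least $(h+9)/20$ for a finished star of level $h$.
\end{lemma}
\begin{proof}
A closed leg of level $0$ has charge $\lambda$ and mass $2\lambda$. We continue by induction.

Consider a finished star of level $h$ with legs of length $\lambda$. Its mass is at least $2C^2\lambda$. Exactly one leg is not closed, and by Lemma~\ref{lem:game}(a) it carries at most a fraction $1/(2C)$ of this mass. Since $h+10\le C$, the ratio of the star is at least
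\[
\frac{h+10}{20}\Bigl(1-\frac1{2C}\Bigr)\ge\frac{h+9}{20}.
\]

Now consider a closed leg of level $h\ge1$ and length $\lambda$. Let $X$ and $J$ be the total masses of the undiscarded and the discarded stars in its chain. The stars appended during any one visit have total mass at most $5\lambda$. Indeed, all but the last have total mass less than $4\lambda$ by (R3), and the last has mass at most $\lambda$. Hence the leg has at least $X/(5\lambda)$ visits. By induction, its charge is at least
\[
\frac X5+\frac{h+8}{20}(X+J)=\frac{h+10}{20}X+\Bigl(\frac X{10}+\frac{h+8}{20}J\Bigr).
\]
The leg was closed because $J\ge4\lambda$ or $X\ge(K+10)\lambda$. In both cases the term in parentheses is at least $\frac{h+10}{20}\cdot2\lambda$. The mass of the leg is $X+2\lambda$, which proves the claim.
\end{proof}

\begin{theorem}\label{thm:lower}
For every deterministic algorithm and every $K\ge1$, there is a finite tree of maximum degree three, with a treasure at a distance $d\ge K$, on which the cost is at least
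\[
\frac{K+9}{40}\,e(d)\ \ge\ \frac{\alpha(d)}{80}\,e(d).
\]
In particular, no deterministic algorithm has cost $O(e(d))$.
\end{theorem}
\begin{proof}
Multiply all lengths in the game by $D=2q^{2T}$. They become integers, and we subdivide all paths into unit edges. A star has $N\le q^T$ legs, each now of length at least $2N$. Give its legs distinct binary strings of length $\lceil\log_2N\rceil$ and merge their top edges along common prefixes. This makes all degrees at most three, preserves depths, and adds no edges. At least half of each leg stays private to it.

Run the algorithm from the root. Whenever it arrives at a live leaf, play one turn before revealing the degree of that vertex. The tree is only ever extended at such moments, so the run is also the run on the final tree. If the agent stops reaching live leaves, it never finds a treasure placed at one of them. We may therefore assume that the game ends. The treasure is then at a vertex that the agent has not visited.

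An active leg owns exactly the live leaves below it. In the turn before a visit to a leg, the agent was thus at a vertex that is not below the leg. This includes the turn that created the leg, and before the first turn the agent is at the root. It therefore walks down the private part of the leg at least once per visit. Let $M$ be the final mass of the initial star. The private parts are disjoint, so by Lemma~\ref{lem:charge} the cost is at least $\frac D2\cdot\frac{K+9}{20}M$. By Lemma~\ref{lem:game}(c), $e(d)\le DM$. This proves the first bound.

We have $K\le D\le d\le2D$ by Lemma~\ref{lem:game}(b). Put $k=2K+14$. Since $T\ge q$, $F_3(x)\ge2^{2^x}$, and $q\le2^k\le F_2(k)$, we obtain
\[
d\le4q^{2T}\le F_3(T)\le F_{2K+6}(q)\le F_{k-1}(F_{k-1}(k))\le F_k(k).
\]
Thus $\alpha(d)\le2K+14$, which gives the second inequality.
\end{proof}

The labels of live leaves can be fixed when they are created. The theorem therefore also holds if the agent sees the labels of its neighbours, as it does in online graph exploration.

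\section{Open problems}

What is the optimal overhead? Our bounds leave a wide gap, even on trees. In general graphs, the obstacle to the method of Theorem~\ref{thm:trees} is that a newly found edge can lower distance estimates in a region that the agent has already left. We do not know whether linear cost is possible there when $d$ is given. It also remains open whether a randomized algorithm can achieve expected cost $O(e(d))$, since our adversary is adaptive.

\appendix
\section{Proofs of the structural lemmas}\label{app:structure}

\subsection{The invariants of a session}

\begin{proof}[Proof of Lemma~\ref{lem:session}]
(a) A piece is a rooted tree of height exactly $r$, which gives the bounds on its size and diameter. All its vertices were new when the dive that created it reached them. A vertex is reached as a new vertex only once per session, so the pieces are disjoint.

Let $u$ be chosen by $\Serve$. It has an edge in $H$ and is not in $V_f$, so it was once reached as a new vertex and received a call $\Dive(u,i)$. That call has ended. Since $u$ is still open, $i=0$. Thus $u$ had depth $2r$ in its dive and lies in a piece. A toured piece has no open vertices, so this piece has not been toured.

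(b) The chosen vertex satisfies $\dist(u)<f+x$, so every vertex $z$ of its piece satisfies $\dist(z)<f+x+2r$. The same holds for $z=v$. Every edge added by $\Dive(z,2r)$ has an endpoint at distance less than $2r$ from $z$.

(c) Let $v=u_0,\dots,u_p=u$ be the final part of the shortest path, so that $p<x$ and $\dist(u_i)=f+i$. Consider the state at the end of the call. The vertex $u_0$ is not open because of the first dive. Suppose that $u_0,\dots,u_{i-1}$ are not open. The edges of the path up to $u_i$ are outside $E(f)$, so they lie in $H$. Since $u_i\notin V_f$ and the loop has ended, $u_i$ is not open.
\end{proof}

\subsection{The invariants of the game}

\begin{proof}[Proof of Lemma~\ref{lem:game}]
(a) We use induction on the level. A leg of level $0$ has mass $2\lambda$. For a leg of higher level, a star in its chain has weight $\lambda/C$, and hence mass between $2\lambda/C$ and $\lambda$. A star is appended only when all earlier stars of the chain are finished and have total mass less than $A\lambda$. Their masses do not change afterwards. So the leg has mass at most $(2+A+1)\lambda=C\lambda$, and its chain has at most $AC/2+1\le C^2$ stars.

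(b) Consider a visit to a leg $\ell$ of level $h\ge1$ that begins in turn $t_0$ and ends with a reset by $\ell$. Put
\[
\theta=a_{t_0-1}+(K-h+1)\lambda_{t_0}.
\]
We claim that $a\ge\theta$ from the assignment that opens turn $t_0$ until this reset. The claim holds after that assignment, and the assignments that open later turns increase $a$. Any earlier reset during the visit is made by a leg of level $h'<h$ whose leaves are owned by $\ell$. The visit to that leg began in a turn $t_1\ge t_0$. If $t_1=t_0$, the reset gives $a=a_{t_0-1}+(K-h')\lambda_{t_0}\ge\theta$. If $t_1>t_0$, it gives $a\ge a_{t_1-1}\ge\theta$. This proves the claim. By (R1) and $h\ge1$, it follows that
\begin{equation}\label{eq:deep}
\text{every star created during the visit has its centre at depth at least }\theta.
\end{equation}

If $\ell$ resets in turn $t$, the new value of $a$ satisfies $a+\lambda_t\le\theta$. In particular, resets decrease $a$. Since also $(K+2)\lambda_t\le\lambda_{t-1}$, the sequence $a_t+\lambda_t$ is nonincreasing. It starts at $2$, so $a_t\le2$.

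A turn that creates a star contains no reset, so the new leaves have depth exactly $a_t$. It remains to check the live leaves after the reset by $\ell$. All live leaves created during the visit are owned by $\ell$ and cease to be live when $\ell$ is closed. The others were already live after turn $t_0-1$. By induction, their depth is at most $a_{t_0-1}$, which is at most the new value of $a$.

(c) Every handle starts at the lower end of a leg, and at most one handle starts at each leg. If the leg was created in turn $t'$, its lower end has depth $a_{t'}$. A handle attached there in turn $t>t'$ ends at depth at most $a_{t-1}+\lambda_{t-1}\le a_{t'}+\lambda_{t'}$. So a leg of length $\lambda$ and its handle together have length at most $2\lambda$.

The mass of the initial star includes this amount for every leg, except for the legs of discarded stars and of the stars nested in their chains. Each such star was created during a visit that ended with a reset. After that reset, $a_t+\lambda_t\le\theta$ for the rest of the game. By (b) and \eqref{eq:deep}, the centre of the star is at least as deep as the treasure. Its legs and their handles therefore contribute nothing.
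\end{proof}

\section{Proof of the bound for trees}\label{app:trees}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
Root the tree at $s$ and consider a phase of Algorithm~\ref{alg:main} after its first loop. Let $d^*$ be the largest radius with $e(d^*)\le2B$, so that $f\le d^*<U$. Let $W$ be the smallest power of two with $W\ge U$, and put
\[
\sigma=\lceil B/\log_2W\rceil,\qquad n=1+15\log_2W.
\]
We replace the second loop by a search that makes $d^*$ complete at cost $O(\sigma n\log^2n)$. The agent can then read off $d^*$ from the degrees it has seen. It sets $f=d^*$, and one call of $\Layer$ ends the phase. Since $W\le12f^2$, $f\le2B$, and $f<d$, the search costs $O(B(\log\log d)^2)$. Summing over the phases as in Theorem~\ref{thm:main} gives the result.

\emph{Blocks.} The search grows a subtree $R$, initially $\{s\}$, and a set $Z$ of candidate radii, initially $\{0,W\}$. In this proof, a vertex of $R$ is \emph{open} if it has an edge outside $R$. A \emph{block} is a walk of length at most $2\sigma$ in $R$, together with some open vertices on it that are \emph{assigned} to it. Its \emph{key} is the least depth of an assigned vertex, or $\infty$ if there is none. Every open vertex of depth less than $W$ is assigned to exactly one unexpanded block. The first block consists of $s$ alone.

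To \emph{test} a radius $x$ on a block $Q$, walk along $Q$. From each assigned vertex, search depth-first through the edges outside $R$ whose upper endpoint has depth less than $x$. The test \emph{fails} and stops once it has met $\sigma+1$ such edges, and otherwise it \emph{passes}. It costs $O(\sigma)$ and does not change $R$. The radius $0$ passes, and every radius below a passing one passes.

To \emph{expand} $Q$, first test $W$. If it passes, add the edges found to $R$. Then $Q$ has no children. Otherwise, find by binary search consecutive elements $x<x'$ of $Z$ such that $x$ passes and $x'$ fails. Add the edges of these two tests to $R$, and add $(x+x')/2$ to $Z$ if $x'-x\ge2$. The edges of $Q$ and the added edges form a tree with at most $4\sigma+1$ edges. Cut its tour into at most five blocks, the \emph{children} of $Q$. Assign to them the open vertices that were assigned to $Q$ or have just been added. Their keys are at least $x$ and at least the key of $Q$. The blocks thus form a rooted tree, and moving between a block and its child costs $O(\sigma)$.

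Call a block \emph{low} if its key is less than $d^*$. The low blocks form a subtree containing the first block. Once none of them is unexpanded, $d^*$ is complete. An expansion with a low child has $x<d^*$. If $x'\le d^*$, it adds more than $\sigma$ edges of $E(d^*)$ to $R$, which happens at most $2B/\sigma\le2\log_2W$ times. If $x<d^*<x'$, it halves the gap of $Z$ around $d^*$, which happens at most $\log_2W$ times. So at most $n$ low blocks are ever created.

\emph{The order of expansions.} Distances now refer to the tree of blocks. Step $0$ expands the first block $Q_0$. For $t\ge1$, let $p(t)$ be the largest power of two dividing $t$, and call $t-p(t)$ the \emph{anchor} of $t$. Step $t$ expands a block $Q_t$ of least key among the unexpanded blocks within distance $p(t)$ of $Q_{t-p(t)}$. If there is none, it only moves to $Q_t=Q_{t-p(t)}$.

Consider the steps at whose start some low block is unexpanded. They form an initial segment. Call such a step \emph{good} if it expands a low block and \emph{bad} otherwise. There are at most $n$ good steps, and step $0$ is good. Call a bad step \emph{critical} if its anchor is good. Following anchors from any bad step leads to a critical step $t$, and the bad step lies in $[t,t+p(t))$. The number of bad steps is therefore at most the sum of $p(t)$ over the critical steps.

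Let $t$ be critical with $p(t)=p$. At step $t$, every unexpanded low block has distance greater than $p$ from the low block $Q_{t-p}$. In particular, $p<n$. The same holds at all later steps, because a later unexpanded low block descends from a present one, and its path to $Q_{t-p}$ passes through that ancestor. If $t'>t$ is critical with $p(t')=p$, then $t'-p>t$. Hence $Q_{t'-p}$ has distance greater than $p$ from $Q_{t-p}$. A tour of the low blocks has length less than $2n$, so there are at most $2n/p$ critical steps with this value of $p$. Summing over $p$ bounds the number of bad steps by $2n(1+\log_2n)$. It thus suffices to run $N=\lceil n(3+2\log_2n)\rceil$ steps.

\emph{Cost.} Following anchors from $t-1$ leads to $t-p(t)$ through distances at most $1,2,\dots,p(t)/2$. So $Q_{t-1}$ and $Q_t$ have distance less than $2p(t)$. The travel in all steps, including the final return to $s$, therefore costs $O(\sigma N\log N)$. Since $|Z|\le N+2$, each expansion makes $O(\log N)$ tests. The total is $O(\sigma N\log N)=O(\sigma n\log^2n)$.
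\end{proof}

\section{The length of the game}\label{app:length}

We use the usual bound for decreasing sequences of controlled growth; see, for example,~\cite{ffss}.

\begin{proof}[Proof of Lemma~\ref{lem:length}]
Let $n_0$ be the number of active legs of level $0$. For $h\ge1$, let $n_h$ be the sum, over the active legs of level $h$, of $C^2$ minus the number of stars in the chain. These numbers are nonnegative by Lemma~\ref{lem:game}(a). A turn that creates a star of level $h-1$ lowers $n_h$ and raises only $n_{h-1}$. Any other turn lowers $n_0$ and raises nothing. Hence $(n_K,\dots,n_0)$ decreases lexicographically in every turn. After turn $t$ there are at most $q^{t+2}$ legs, so all entries are less than $g(t)=q^{t+3}$.

Let $G_0(t)=t+1$, and let $G_k(t)$ be the result of applying $G_{k-1}$ to $t$ exactly $g(t)$ times. These functions are increasing. Consider a strictly decreasing sequence of vectors with $k$ entries, indexed by $t,\dots,t'$, whose entries at index $i$ are less than $g(i)$. We claim that $t'<G_k(t)$. This is clear for $k=0$. For $k\ge1$, the first entry splits the sequence into at most $g(t)$ runs on which it is constant. By induction, a run starting at index $i$ ends before $G_{k-1}(i)$, and the claim follows. The game thus has fewer than $G_{K+1}(0)\le G_{K+1}(q)$ turns.

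Finally, we show $G_k(x)\le F_{2k+3}(x)$ for $x\ge q$. This holds for $k=0$. For $x\ge q$ we have $x\le g(x)\le2^{2^x}\le F_3(x)$, so for $k\ge1$ induction gives
\[
G_k(x)\le F_{2k+2}(g(x))\le F_{2k+2}(F_{2k+2}(x))\le F_{2k+3}(x).
\]
Taking $k=K+1$ and $x=q$ proves the lemma.
\end{proof}

\end{document}
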